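\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{bigadd}[bigthm]{Addendum}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{out}{Outline}

\newcommand{\dbs}{/\!\!/}
\newcommand{\smsh}{\wedge}

\begin{document}
\title{Desuspending Charged Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klein and Peter showed that a space over $B$ with two sections is an
unreduced fiberwise suspension if it is $r$-connected, has dimension at most
$3r$, and has stably trivial reduced diagonal. We give a short proof which
includes the relative case. A null homotopy of the diagonal determines a map
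from the space of paths between the two sections to a fiberwise infinite loop
space. After an adjustment of the top cells, the homotopy fiber of this map is
the desuspension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Fix a path connected space $B$. A space $Y$ over $B$ has an unreduced
fiberwise suspension
\[
S_BY=(B\times\{-1\})\,\cup\,(Y\times[-1,1])\,\cup\,(B\times\{1\})\, ,
\]
and the ends of this double mapping cylinder are sections of $S_BY\to B$.
Klein and Peter \cite{KP} call a space over $B$ with two sections $s_-,s_+$ a
\emph{fiberwise charged space}. They determine, in a metastable range, which
charged spaces have the form $S_BY$. Our aim is to give a simpler proof of
their theorem.

We borrow their notation. Given a map $A\to B$, let $T(A\to B)$ be the
category of its factorizations $A\to Y\to B$. Thus charged spaces are the
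objects of $T(B\times S^0\to B)$, and $R(B)=T(B\xrightarrow{\rm id}B)$ consists
of the spaces with one section. The symbol $\simeq$ stands for a chain of
morphisms which are weak homotopy equivalences. An object is
\emph{$r$-connected} when the homotopy fibers of its map to $B$ are
$r$-connected. For $Y\in T(A\to B)$, the notation $\dim Y\le k$ means that,
up to weak equivalence, $Y$ is built from $A$ using cells of dimension $\le k$.

A charged space $X$ determines objects $i_\pm X=(X,s_\pm)$ and
$X^+=X\cup_{B\times S^0}B$ of $R(B)$. Its diagonal induces a morphism
\[
\tilde\Delta\colon X^+\to i_+X\smsh_B i_-X\, ,
\]
whose stable class vanishes when $X$ is a suspension. The main theorem of
\cite{KP} is the following converse.

\begin{bigthm}[Klein--Peter]\label{bigthm:main}
Suppose $X\in T(B\times S^0\to B)$ is $r$-connected and $\dim X\le 3r$. If
the stable class
\[
[\tilde\Delta]\in\{X^+,i_+X\smsh_B i_-X\}_{R(B)}
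\]
vanishes, then $X\simeq S_BY$ for some $Y\in T(\emptyset\to B)$.
\end{bigthm}

\subsection*{The relative case}
Now let $A\to B$ be any map and let $X\in T(S_BA\to B)$. Put
$X^+=X\cup_{S_BA}B$, and measure dimension relative to $S_BA$. The pinch map
of $S_BA$ trivializes the reduced diagonal on $S_BA$, so $\tilde\Delta$ is
again defined on $X^+$ (see Definition~\ref{defn:diagonal}).

\begin{bigadd}[Klein--Peter]\label{bigadd:main}
Suppose $X\in T(S_BA\to B)$ is $r$-connected, $\dim X\le 3r$ and
$[\tilde\Delta]=0$. Then $X\simeq S_BY$ in $T(S_BA\to B)$ for some
$Y\in T(A\to B)$.
\end{bigadd}

Theorem~\ref{bigthm:main} is the case $A=\emptyset$. We work with a general
$A$ throughout, since it costs nothing extra.

\subsection*{Earlier work}
When $B$ is a point, Theorem~\ref{bigthm:main} goes back to Berstein and
Hilton \cite{BH} and Ganea \cite{Ganea}. Klein, Schw\"anzl and Vogt \cite{KSV}
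widened the range by imposing higher coassociativity. More recently,
Fuentes-Keuthan \cite{FK} approached desuspension through Goodwillie towers of
$\infty$-categories, and Nervo \cite{Nervo} proved that an object of Heuts's
metastable category is a suspension exactly when its diagonal is null. These
results are set in pointed categories, whereas a desuspension of a charged
space need not admit a section.

The proof in \cite[\S3]{KP} runs as follows. Let $O_BX$ be the space of
fiberwise paths from $s_-$ to $s_+$. The null homotopy of $\tilde\Delta$ is
destabilized and converted into a co-$H$ structure, and then into a section of
$S_BO_BX\to X$. An approximate desuspension is defined as the homotopy pullback
of two maps $O_BX\to O_BS_BO_BX$. It is analyzed by means of Goodwillie's dual
Blakers--Massey theorem for $3$-cubes \cite{Goodwillie}, and finally corrected
by a theorem of Klein \cite[th.~4.2]{Klein_haef}. A similar pullback is used
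for suspension spectra in \cite[\S3]{Klein_moduli}.

\subsection*{The method}
Our motivation is the EHP sequence \cite[ch.~XII]{Whitehead} (see also
\cite[\S3]{Nervo}). In the metastable range it recovers a based space $Y$ as
the homotopy fiber of the Hopf invariant
$\Omega\Sigma Y\to\Omega^\infty\Sigma^\infty(Y\smsh Y)$. In terms of
$X=\Sigma Y$ this is a map
\[
\Omega X\to\Omega^\infty\Sigma^{-2}\Sigma^\infty(X\smsh X)\, ,
\]
whose source and target do not mention $Y$. We observe that a stable null
homotopy of $\tilde\Delta$ produces such a map directly, by exactness of a
Puppe sequence. Its homotopy fiber is our approximate desuspension. One may
think of it as a stabilized Eckmann--Hilton dual of the projective plane of an
$H$-space \cite{Stasheff}.

This does away with the destabilization, the co-$H$ structure, the section,
the space $O_BS_BO_BX$ and the cube. The connectivity estimate needs only
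homotopy excision for a pair, and the bound on $\dim X$ is not used until the
last step. We keep two ingredients of \cite{KP}. One is Ganea's pullback
square (compare \cite[prop.~3.3]{KP}). The other is the final correction, which
is due to Klein \cite[\S4]{Klein_haef} and follows the method of Wall
\cite{Wall}. Both are proved below.

\begin{out}
\S\ref{sec:prelim} fixes conventions and recalls excision.
In \S\ref{sec:diagonal} we compare the cofiber of $S_BO_BX\to X$ with the
target of $\tilde\Delta$. The approximate desuspension is constructed in
\S\ref{sec:fiber}, and \S\ref{sec:proof} turns it into an actual one.
\end{out}

\section{Preliminaries}\label{sec:prelim}

Spaces are compactly generated weak Hausdorff, and $T(A\to B)$ has the model
structure inherited from the Quillen structure on spaces. All constructions
are derived, with fibrant and cofibrant replacements left out of the notation.

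Fix a point $b\in B$. We write $Y_b$ for the homotopy fiber over $b$ of a
space $Y$ over $B$. Passage to fibers preserves homotopy pullbacks and, by
Mather's cube theorem \cite{Mather}, homotopy pushouts. For instance,
$(S_BY)_b\simeq SY_b$. Since $B$ is connected, a map over $B$ is $k$-connected
if and only if the induced map of fibers over $b$ is.

\subsection*{Quotients}
For a map $U\to V$ over $B$, let $V\dbs U\in R(B)$ be the homotopy pushout of
$B\leftarrow U\to V$. Its fiber is the mapping cone $V_b/U_b$. There is a
natural equivalence $S_BV\dbs S_BU\simeq\Sigma_B(V\dbs U)$, where $\Sigma_B$
is suspension in $R(B)$. Maps $U\to V\to W$ give a homotopy cofiber sequence
\[
V\dbs U\to W\dbs U\to W\dbs V\, .
\]

\subsection*{Fiberwise spectra}
We need only formal properties of spectra over $B$ \cite[ch.~12--13]{MS}.
Their homotopy category is triangulated. The functor $\Sigma_B^\infty$ takes
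cofiber sequences in $R(B)$ to exact triangles and has a right adjoint
$\Omega^\infty_B$. Both functors commute with passage to fibers.

By a \emph{stable map} $U\to V$, or an element of $\{U,V\}_{R(B)}$, we mean a
morphism $\Sigma^\infty_BU\to\Sigma^\infty_BV$ of this homotopy category.
A morphism of $R(B)$ which becomes null after finitely many suspensions is zero
as a stable map. So our proof also covers the definition of $\{U,V\}_{R(B)}$ as
a colimit over suspensions.

\subsection*{Excision}
Write $\pi^s_*$ for the stable homotopy groups of a based space.

\begin{lem}\label{lem:excision}
Let $U\to V$ be a $p$-connected map of spaces with $U$ $q$-connected, where
$p\ge1$ and $0\le q\le p$. Then $V/U$ is $p$-connected, and
\[
\pi_j(V,U)\to\pi^s_j(V/U)
\]
is bijective for $j\le p+q$ and surjective for $j=p+q+1$.
\end{lem}

\begin{proof}
With $\pi_j(V/U)$ as the target, this is homotopy excision
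\cite[prop.~4.28]{Hatcher}. By Freudenthal's theorem
\cite[cor.~4.24]{Hatcher}, the map $\pi_j(V/U)\to\pi_j^s(V/U)$ is bijective for
$j\le 2p$ and surjective for $j=2p+1$.
\end{proof}

\section{The reduced diagonal}\label{sec:diagonal}

Let $X\in T(S_BA\to B)$ be fibrant and cofibrant. Denote its fiber by $F$, and
the points $s_\pm(b)\in F$ by $\pm$. Let
\[
P=O_BX
\]
be the space of paths $\gamma\colon[-1,1]\to X$ which lie in a single fiber,
begin on $s_-$ and end on $s_+$. Evaluation $(\gamma,t)\mapsto\gamma(t)$ defines
a map $c\colon S_BP\to X$. The structure map $S_BA\to X$ is adjoint to a map
$A\to P$. Hence $P\in T(A\to B)$, and $c$ is a morphism under $S_BA$.

Let $X\vee_BX\subset X\times_BX$ consist of the pairs whose first entry lies on
$s_+$ or whose second entry lies on $s_-$, and abbreviate
\[
K=i_+X\smsh_Bi_-X=(X\times_BX)\dbs(X\vee_BX)\, .
\]
For $t\in[-1,1]$ put $t_-=\max(-1,2t-1)$ and $t_+=\min(1,2t+1)$. Then
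$t_-=-1$ or $t_+=1$, so the formula $\mu(\gamma,t)=(\gamma(t_+),\gamma(t_-))$
defines the \emph{pinch map} in the square
\[
\xymatrix{
S_BP\ar[r]^-{\mu}\ar[d]_c & X\vee_BX\ar[d]\\
X\ar[r]_-{\Delta} & X\times_BX\, .
}
\]
The square commutes up to the homotopy which slides $t_-$ and $t_+$ linearly
to $t$. This homotopy is stationary on $B\times S^0$. Taking vertical cofibers,
we obtain a morphism
\[
\kappa\colon X\dbs S_BP\to K\, .
\]

\begin{defn}\label{defn:diagonal}
The \emph{reduced diagonal} $\tilde\Delta$ is the composite
\[
X^+=X\dbs S_BA\longrightarrow X\dbs S_BP\xrightarrow{\ \kappa\ }K\, .
\]
\end{defn}

For $A=\emptyset$ the homotopy plays no role, and $\tilde\Delta$ is the map
induced by $\Delta$, as in \cite{KP}. For general $A$ it is that map together
with the trivialization on $S_BA$ given by pinching, which is left implicit in
\cite{KP}.

\begin{rem}
Suppose $S_BY\to X$ is a weak equivalence under $S_BA$. Then $A\to P$ factors
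through $Y$, so $\tilde\Delta$ factors through $X\dbs S_BY\simeq B$. Thus the
condition $[\tilde\Delta]=0$ is necessary for desuspension.
\end{rem}

\begin{lem}\label{lem:kappa}
Assume $X$ is $r$-connected with $r\ge1$. Then $K_b$ is $(2r+1)$-connected, and
\[
\kappa_*\colon\pi_i^s(F/SP_b)\to\pi_i^s(K_b)
\]
is an isomorphism for $i\le 3r+1$.
\end{lem}

\begin{proof}
The assertion concerns only $F$, which we may take to be a CW complex with
$\pm$ as vertices. Let $W$ be the space of all paths $[-1,1]\to F$, and let
$e\colon W\to F\times F$ be the fibration
$\gamma\mapsto(\gamma(1),\gamma(-1))$. The subspace $W_0=e^{-1}(F\vee F)$ is
the union of two contractible pieces: the paths beginning at $-$ and the paths
ending at $+$. They meet in $P_b$. The inclusion of $P_b$ in each piece is a
cofibration, because it is pulled back from a closed cofibration along a
Hurewicz fibration \cite[th.~12]{Strom}.

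Define $SP_b\to W_0$ by sending $(\gamma,t)$ to the restriction of $\gamma$ to
$[t_-,t_+]$, linearly reparametrized. This map is the identity on the equator
$P_b$ and takes the two cones into the two pieces, so it is a weak equivalence.
Its composite with $e$ is $\mu$. Sliding $t_\pm$ to $t$ deforms it within $W$
to $c$, where $F\simeq W$ is regarded as the space of constant paths. Therefore
$\kappa_b$ is identified with the map of quotients induced by
\[
e\colon(W,W_0)\to(F\times F,F\vee F)\, .
\]

Since $e$ is a fibration, it is an isomorphism on relative homotopy groups.
The second pair is $(2r+1)$-connected, and hence so is the first. The space
$P_b\simeq\Omega F$ is $(r-1)$-connected, so both $W_0\simeq SP_b$ and
$F\vee F$ are $r$-connected. Now apply Lemma~\ref{lem:excision} to each pair,
with $(p,q)=(2r+1,r)$.
\end{proof}

\section{An approximate desuspension}\label{sec:fiber}

The next result is the heart of the proof. It makes no assumption on $\dim X$.

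\begin{prop}\label{prop:fiber}
Assume $X$ is $r$-connected with $r\ge1$, and $[\tilde\Delta]=0$. Then there
are an $(r-1)$-connected object $Z\in T(A\to B)$ and a $3r$-connected morphism
$S_BZ\to X$ under $S_BA$.
\end{prop}

\begin{proof}
For any map $Y\to P$ over $B$, the maps $S_BY\to S_BP\to X$ give a cofiber
sequence
\begin{equation}\label{eqn:puppe}
\Sigma_B(P\dbs Y)\to X\dbs S_BY\to X\dbs S_BP
\xrightarrow{\ \partial_Y\ }\Sigma_B^2(P\dbs Y)\, ,
\end{equation}
which is natural in $Y$. Take $Y=A$. The hypothesis says that $\kappa$ is
stably trivial on $X\dbs S_BA$. By exactness, $\kappa=h\circ\partial_A$ for some
stable map $h\colon\Sigma_B^2(P\dbs A)\to K$. Set
\[
E=\Omega^\infty_B\Sigma_B^{-2}\Sigma_B^\infty K\, ,
\]
and represent the adjoint of $h$ by a morphism $P\dbs A\to E$ of $R(B)$.
Define $Z$ to be the homotopy pullback of
\[
P\longrightarrow E\longleftarrow B\, .
\]
Thus a point of $Z$ is a point of $P$ together with a path, in a fiber of $E$,
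from its image to the section. The map $P\dbs A\to E$ supplies such paths for
the points of $A$, so $A\to P$ lifts to $Z$. The tautological paths extend
$P\dbs A\to E$ to a morphism $P\dbs Z\to E$. Let
$\bar h\colon\Sigma_B^2(P\dbs Z)\to K$ be the adjoint stable map. It extends
$h$, so the naturality of \eqref{eqn:puppe} gives
\begin{equation}\label{eqn:factor}
\kappa=\bar h\circ\partial_Z\, .
\end{equation}

It remains to estimate connectivity, which we do over the point $b$. We have
$\pi_j(E_b)=\pi^s_{j+2}(K_b)$, so $E_b$ is $(2r-1)$-connected. The homotopy
fiber sequence $Z_b\to P_b\to E_b$ shows that $Z_b\to P_b$ is
$(2r-1)$-connected. As $2r-1\ge r$ and $P_b$ is $(r-1)$-connected, $Z_b$ is
$(r-1)$-connected too. The same fiber sequence shows that the composite
\[
\pi_j(P_b,Z_b)\longrightarrow\pi_j^s(P_b/Z_b)
\xrightarrow{\ \bar h_*\ }\pi^s_{j+2}(K_b)=\pi_j(E_b)
\]
is bijective. By Lemma~\ref{lem:excision} with $(p,q)=(2r-1,r-1)$, the first
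arrow is onto for $j\le 3r-1$. Hence $\bar h_*$ is an isomorphism for
$j\le 3r-1$.

Combining this with \eqref{eqn:factor} and Lemma~\ref{lem:kappa}, we find that
\[
(\partial_Z)_*\colon\pi_i^s(F/SP_b)\to\pi^s_{i-2}(P_b/Z_b)
\]
is an isomorphism for $i\le 3r+1$. The long exact sequence of
\eqref{eqn:puppe} for $Y=Z$ then gives $\pi_i^s(F/SZ_b)=0$ for $i\le 3r$.
Consequently $H_i(F,SZ_b)=0$ for $i\le 3r$. Both $F$ and $SZ_b$ are simply
connected, so $SZ_b\to F$ is $3r$-connected.
\end{proof}

\section{Proof of Theorem \ref{bigthm:main} and Addendum \ref{bigadd:main}}
\label{sec:proof}

We pass from $Z$ to a desuspension by taking a skeleton and choosing new top
cells.

\begin{lem}[cf.~{\cite[\S4]{Klein_haef}}]\label{lem:truncation}
Let $X\in T(S_BA\to B)$ satisfy $\dim X\le n$, where $n\ge3$. Let
$Z\in T(A\to B)$ be $0$-connected, and let $S_BZ\to X$ be an $n$-connected
morphism. Then there is a morphism $Y\to Z$ for which $S_BY\to S_BZ\to X$ is a
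weak equivalence.
\end{lem}

\begin{proof}
Homology is taken with local coefficients in $\Lambda=\mathbb Z[\pi_1B]$. In
other words, it is the homology of the covering spaces induced from the
universal cover of $B$.

Attach cells of dimension $\le n-2$ to $A$ so as to obtain an
$(n-2)$-connected morphism $Y_0\to Z$. We have $H_j(X,S_BZ)=0$ for $j\le n$,
and $H_j(S_BZ,S_BY_0)\cong H_{j-1}(Z,Y_0)=0$ for $j<n$. Therefore
$H_j(X,S_BY_0)=0$ for $j<n$.

Relative to $S_BA$, the cells of $X$ have dimension $\le n$ and those of
$S_BY_0$ have dimension $\le n-1$. So $H_*(X,S_BY_0)$ is computed by a complex
$D_n\to\cdots\to D_0$ of free $\Lambda$-modules, namely the mapping cone of a
map of cellular chain complexes. With $M=H_n(X,S_BY_0)$, the sequence
\[
0\to M\to D_n\to\cdots\to D_0\to 0
\]
is exact, and hence split. It follows that
$M\oplus L\cong D_n\oplus D_{n-2}\oplus\cdots$ is free, where
$L=D_{n-1}\oplus D_{n-3}\oplus\cdots$.

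Form $Y_1$ by wedging onto $Y_0$ one $(n-2)$-sphere for each element of a
basis of $L$, and map these spheres to $Z$ by constant maps. Then $Y_1\to Z$ is
still $(n-2)$-connected. The homology $H_*(S_BY_1,S_BY_0)$ is $L$, placed in
degree $n-1$. By the exact sequence of a triple, $H_*(X,S_BY_1)$ is
concentrated in degree $n$, where it is the free module $M\oplus L$.

Consider the composite
\[
\pi_{n-1}(Z,Y_1)\to H_{n-1}(Z,Y_1)\cong H_n(S_BZ,S_BY_1)\to H_n(X,S_BY_1)\, .
\]
The last arrow is onto because $H_n(X,S_BZ)=0$. As $n\ge 3$, the maps
$Y_1\to Z\to B$ are $1$-connected, so the induced covers of $Y_1$ and $Z$ are
connected. They form an $(n-2)$-connected pair. Hence the first arrow is onto
by the relative Hurewicz theorem, in the form \cite[th.~4.37]{Hatcher} which
does not require simple connectivity.

Lift a basis of $H_n(X,S_BY_1)$ to $\pi_{n-1}(Z,Y_1)$, and use the lifts to
attach $(n-1)$-cells to $Y_1$ over $Z$. This defines $Y\to Z$. By construction
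$H_*(S_BY,S_BY_1)\to H_*(X,S_BY_1)$ is an isomorphism, so $H_*(X,S_BY)=0$.

Finally, $Y\to B$ and $Z\to B$ are $1$-connected. So $S_BY$ and $S_BZ$, and
therefore also $X$, map to $B$ by $2$-connected maps. Thus $S_BY\to X$ is an
isomorphism on fundamental groups and on the homology of universal covers. By
Whitehead's theorem it is a weak equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bigthm:main} and Addendum \ref{bigadd:main}]
We may assume $X$ is fibrant and cofibrant. If $r\ge1$,
Proposition~\ref{prop:fiber} provides a $0$-connected object $Z$ and a
$3r$-connected morphism $S_BZ\to X$. Lemma~\ref{lem:truncation} with $n=3r$
then gives $Y\in T(A\to B)$ such that $S_BY\simeq X$.

If $r\le0$, then $X$ has no cells relative to $S_BA$. This is clear for $r<0$.
For $r=0$ the only cells allowed are isolated points, and these are excluded
because $X$ is connected. So we may take $Y=A$.
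\end{proof}

\end{document}
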